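# Symplectic singularities with a singular exceptional divisor

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $(V,o)$ be an isolated symplectic singularity of dimension $2n\ge 4$, with $o$ a singular point. Beauville [B] proved that if the projective tangent cone at $o$ is smooth, then $V$ is the closure $\overline{\mathcal O}_{\min}$ of the minimal nilpotent orbit of a simple Lie algebra. His hypothesis says that both the blow up of $o$ and its exceptional divisor are smooth. Druel [D] treated, for $n\ge3$, the case where the normalized blow up is smooth and its exceptional divisor is reduced and reducible, with simple normal crossings. He found only $\mathbf C^{2n}/\mu_3$.

In this paper we allow the exceptional divisor to have arbitrary *hypersurface singularities*: its embedding dimension at each point exceeds its dimension by at most one. The first result does not assume that the blow up is smooth.

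**Theorem 1.–** *The projective tangent cone of $(V,o)$ is reduced with hypersurface singularities if and only if $(V,o)$ is analytically isomorphic to one of the following:*

a) *$\overline{\mathcal O}_{\min}$, for a simple complex Lie algebra;*

b) *$\mathbf C^{2n}/\mu_k$, where $k\ge3$ and $\mu_k$ acts with weights $(1^n,(-1)^n)$;*

c) *the Hamiltonian reduction of $T^*\mathbf C^{n+1}$ by $\mathbf C^*$ acting with weights $(1,\dots,1,k)$, $k\ge2$;*

d) *the $4$-dimensional singularity $\mathcal Y(k)$ of* [BBFJLS], *$k\ge5$;*

e) *the quotient of $\mathcal Y(k)$, $k\ge4$, by the involution $\iota$ of* (2.2).

*It has normal crossings exactly in cases* a), b), c).

The second result assumes that the blow up is smooth, but allows any ideal supported at $o$ as its centre.

**Theorem 2.–** *Let $X\to V$ be a resolution which is an isomorphism outside $o$. Assume that the reduced fibre over $o$ is a divisor $E$ with $\mathcal O_E(-E)$ ample. Then $(V,o)$ is analytically isomorphic to $\overline{\mathcal O}_{\min}$, $\mathbf C^{2n}/\mu_3$ or $\mathcal Y(5)$, and $X$ is the blow up of $o$. All three cases occur.*

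This applies whenever the blow up, or normalized blow up, of an ideal supported at $o$ is smooth with an exceptional divisor that is reduced or irreducible. It therefore contains the theorems of Beauville and Druel. When $E$ is irreducible, the only exception to Beauville's conclusion is $\mathcal Y(5)$, a singularity first met in the nilpotent cone of $E_8$ [FJLS].

The proofs start from Odaka's recent theorem that $V$ is a hyperkähler cone [O]. This gives an action of $\mathbf C^*$ on the blow up. We show that there are at most two weights at the fixed points. When there are two, the space of orbits in $E$ is both a double covering and a projective bundle, and this determines $V$ (§3). Weights of torus actions have been used in a similar spirit for contact manifolds in [BWW], and together with Odaka's theorem for symplectic resolutions in [L-L]. For the case of Theorem 2 where $E$ is smooth, we also use the recent classification of Fano contact manifolds ([OAI], [HLW]). What remains open is stated in §6.

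## 1. The conical structure

(1.1) We use the following theorem of Odaka ([O], Cor. 1.3), which builds on [N-O] and [X-Z]. For the form given here see [L-L], Prop. 2.1 and its proof.

*Up to analytic isomorphism, $V=\operatorname{Spec}R$ with $R=\bigoplus_{k\ge0}R_k$ and $R_0=\mathbf C$. The manifold $V^*=V\smallsetminus\{o\}$ is a hyperkähler cone over a compact link, whose dilations are given by $\mathbf R_{>0}\subset\mathbf C^*$.*

Let $\mathfrak m$ be the ideal of $o$ and $\xi$ the Euler vector field. A function or form has *weight* $k$ if $L_\xi$ multiplies it by $k$. The symplectic form $\varphi=\omega_J+i\omega_K$ has weight $2$, and it extends to any resolution by [F]. We put $\theta=i_\xi\varphi$, so that $d\theta=2\varphi$.

The radial vector field $\xi_0$ satisfies $\nabla\xi_0=\mathrm{Id}$. Hence the fields $q\xi_0$, for $q\in\mathbf H$, integrate to an action of $\mathbf H^*$ on $V^*$ extending that of $\mathbf C^*$. Unit quaternions act by isometries which rotate $I,J,K$. In particular $j$ acts by an antiholomorphic map $\sigma$, with $\sigma(tx)=\bar t\sigma(x)$ for $t\in\mathbf C^*$ and $\sigma^*\varphi=\bar\varphi$.

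The next lemma collects standard facts of twistor geometry (compare [S]).

**Lemma 1.2.–** a) *$R_1=0$.*

b) *For $x\in V^*$ there is a $\mathbf C^*$-equivariant morphism $\gamma_x:\mathbf C^2\to V$ with $\gamma_x(1,0)=x$, $\gamma_x(0,1)=\sigma x$ and $\gamma_x^*\varphi\ne0$.*

c) *Two general points of $V$ lie in the image of an equivariant morphism $\mathbf C^2\to V$.*

d) *The identity component $G$ of the group of graded Poisson automorphisms of $R$ is reductive, with Lie algebra $\mathfrak g=R_2$. A $G$-module which is a quotient of $R_k$ by a subspace stable under $f\mapsto\overline{f\circ\sigma}$ is self-dual.*

*Proof*: a) The link is Einstein of dimension $4n-1$, with Einstein constant $4n-2$. A nonzero element of $R_1$ gives an eigenfunction of its Laplacian with eigenvalue $4n-1$. By Obata's theorem [Ob] the link is then a round sphere, and $V$ is smooth.

b) Put $\gamma_x(a,b)=(a+bj)x$. Its differential is injective and $\mathbf H$-linear.

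c) Equivariant maps $\mathbf C^2\smallsetminus\{0\}\to V^*$ are the sections of the fibration $\big((\mathbf C^2\smallsetminus\{0\})\times V^*\big)/\mathbf C^*\to\mathbf P^1$. The curvature of $V^*$ is annihilated by the fields $q\xi_0$, so $\gamma_x^*T_{V^*}$ has a parallel frame. This frame is holomorphic, of weight $-1$. Thus the section $\gamma_x$ has normal bundle $\mathcal O(1)^{2n}$, and its deformations pass through two general points.

d) A symplectic vector field $\zeta$ of weight $0$ is Hamiltonian, for a multiple of $\theta(\zeta)$. Hence $\operatorname{Lie}G=R_2$. The antilinear Poisson automorphism $f\mapsto\overline{f\circ\sigma}$ fixes a real form $\mathfrak k$ of $R_2$.

Let $f\in\mathfrak k$ be nonzero. Each $f\circ\gamma_x$ is a quadratic form, so $f$ transforms under unit quaternions exactly as $\varphi$ does. There is therefore an equivariant real linear map $\omega_I,\omega_J,\omega_K\mapsto f_I,f_J,f_K$ with $f=f_J+if_K$. By equivariance $f_K+if_I$ is $J$-holomorphic. The Cauchy–Riemann equations give $I\,df_I=J\,df_J=K\,df_K$. So the Hamiltonian field of $f$ preserves the three Kähler forms, hence the metric.

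It follows that $\mathfrak k$ acts unitarily on each $R_k$, and $G$ is reductive. A module as in the statement is isomorphic to its conjugate, hence to its dual. ∎

(1.3) A *model* of $V$ will mean a projective birational morphism $X\to V$ which is an isomorphism over $V^*$ and satisfies the following: the reduced fibre $E$ over $o$ is a Cartier divisor with hypersurface singularities, and $L=\mathcal O_X(-E)$ is ample. Both theorems concern models.

The variety $X$ has hypersurface singularities and is smooth along $E_{\rm reg}$, so it is normal and Gorenstein. Putting $\mathfrak a_k=H^0(X,L^k)\subset R$, we have $X=\operatorname{Proj}\bigoplus\mathfrak a_k$. Thus models are blow ups of $\mathfrak m$-primary ideals, and can be transported by analytic isomorphisms of germs. The letter $y$ will always denote a local equation of $E$.

The following argument is in the spirit of [W].

**Lemma 1.4.–** *The action of $\mathbf C^*$ lifts to any model.*

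*Proof*: Let $e\ge0$ be the least integer such that $\xi(\mathfrak a_k)\subset\mathfrak a_{k-e}$ for all $k$. We must show that $e=0$.

Otherwise $\xi$ induces a nonzero derivation $\partial$, of degree $-e$, of the reduced graded ring $S=\bigoplus\mathfrak a_k/\mathfrak a_{k+1}$. Since $\xi(R)\subset\mathfrak m=\mathfrak a_1$, we have $\partial S\subset S_{>0}$. So the flow $\exp(t\partial)$ fixes the vertex of $\operatorname{Spec}S$, and a nonconstant orbit gives a morphism $c:\mathbf P^1\to E=\operatorname{Proj}S$.

Along this orbit, the elements of $S_k$ ($k>0$) are polynomials in $t$ of degree $<k$. For $k\gg0$ they have no common zero, and their largest degree is $k\deg c^*L$. Hence $\deg c^*L=0$ and all these polynomials are constant, a contradiction. ∎

(1.5) At a fixed point $p\in X$ we choose $y$ homogeneous, and denote its weight by $\delta(p)$. Embed $X$ in $V\times\mathbf P^N$ by homogeneous generators of $\mathfrak a_k$, for $k\gg0$. Every orbit has a limit $p_0$ as $t\to0$, and an orbit in $E$ also has a limit $p_\infty$. For a nontrivial orbit in $E$, with closure $\Gamma$ and stabilizer $\mu_w$, we have
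$$w\,(L\cdot\Gamma)=\delta(p_\infty)-\delta(p_0).\tag{1}$$

Let $\delta\ge1$ be the minimum of the $\delta(p)$, and $F$ the set of fixed points where it is attained. The lowest degree in $\mathfrak a_k$ is $k\delta$. The elements of this degree generate $L^k$ exactly on the open set $U$ of points with $p_0\in F$. The limit map $\rho:U\to F$ is affine, and $\mathcal A=\rho_*\mathcal O_U$ is a nonnegatively graded algebra with $\mathcal A_0=\mathcal O_F$. In particular $F$ is irreducible. The ideal of $E$ in $\mathcal A$ is generated by $L_{|F}\subset\mathcal A_\delta$.

**Lemma 1.6.–** *Along $E_{\rm reg}$, the forms $\theta/y$ and $\varphi/y$ have logarithmic poles. If $X$ is the blow up of $o$ and $L=\mathfrak m\mathcal O_X$, then $\varphi/y$ is non-degenerate as a logarithmic form.*

*Proof*: Take an equivariant resolution of $X$ on which the components of $E$ become smooth. On each of them $\theta$ restricts to a holomorphic $1$-form of weight $2$. This form is zero, since $\mathbf C^*$ acts trivially on cohomology. Hence $\theta/y$ is logarithmic, and so is $d\theta/y$.

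Under the second hypothesis, $\Omega^1_X(\log E)$ is generated along $E_{\rm reg}$ by the forms $df/y$, $f\in\mathfrak m$. Let $\Pi$ be the Poisson bivector. We have $\{\mathfrak m,\mathfrak m\}\subset\mathfrak m$ because $R_1=0$. So
$$y\,\Pi(df/y,\,df'/y)=\{f,f'\}/y\tag{2}$$
is regular, and $y\Pi$ is a logarithmic inverse of $\varphi/y$. ∎

We call a model *non-degenerate* if $\varphi/y$ is non-degenerate along $E_{\rm reg}$. In that case $\varphi^n/y^{n-1}$ generates $K_X$, and the residue of $\varphi^n/y^n$ generates $K_E$.

## 2. Examples

We attach to each of the singularities b)–e) two integers $d\ge3$ and $\epsilon\in\{0,1\}$, and compute its blow up.

(2.1) *The singularities* b) *and* c). Let $d=k+\epsilon\ge 3$ and $h=\sum_{i=1}^nx_ix_i'$. Let $V$ be the quotient of the hypersurface $\alpha\beta=h^\epsilon$ in $\mathbf C^{2n+2}$ by $\mathbf C^*$, acting on $(x,x',\alpha,\beta)$ with weights $(1,-1,-k,k)$.

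For $\epsilon=0$ this is b). For $\epsilon=1$ it is c), a toric hyperkähler singularity of the kind studied in [N]. It is isolated because the nonzero closed orbits are free.

Give $x,x'$ degree $1$, and $\alpha,\beta$ degree $\epsilon$. The ideal $\mathfrak m$ is generated by the $x_ix'_j$, of degree $2$, and by the $\alpha x^I$ and $\beta x'^I$ with $|I|=k$, of degree $d$. Up to symmetry the blow up has two charts:

- The chart $y=\alpha x_1^k$ is an affine space, with coordinates $y$, $x_i/x_1$ ($i>1$) and $x_1x'_j/y$.
- The chart $y=x_1x_1'$ has coordinates $y$, $x_i/x_1$, $x_i'/x_1'$ ($i>1$), $w_1=\alpha x_1^k/y$ and $w_2=\beta x_1'^k/y$. Its equation is
$$w_1w_2=(h/y)^\epsilon\,y^{d-2}.$$

(2.2) *The singularities* d) *and* e). For $k\ge4$, the variety $\mathcal Y(k)$ is an affine open subset of a crepant blow up of the quotient of $\mathbf C^4$ by the dihedral group of order $2k$. By [BBFJLS], §2, it has a single singular point. Its ring is generated by $a_0,a_1,a_2$ in degree $2$ and $b_0,\dots,b_k$ in degree $k-2$, with the relations
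$$a_1b_j=a_0b_{j+1}+a_2b_{j-1},\qquad b_ib_j-b_{i-1}b_{j+1}=\psi_{ij}(a)\qquad(1\le i\le j<k).$$
Here $\psi_{ij}$ is a form of degree $k-2$, and $\psi_{11}=a_0^{k-2}$. The group $\mathrm{SL}_2$ acts, and the $a_i$ and the $b_j$ span irreducible representations.

The involution $\iota:(a,b)\mapsto(a,-b)$ is induced by a rotation in the dihedral group of order $4k$, so it is symplectic. It fixes only the origin: $b=0$ forces $a_0=0$, hence $a=0$ by $\mathrm{SL}_2$-invariance. So $\mathcal Y(k)/\iota$ is an isolated symplectic singularity ([B], 2.4).

Put $(d,\epsilon)=(k-2,0)$ in case d), and $(d,\epsilon)=(2k-4,1)$ in case e). The blow up is covered by the $\mathrm{SL}_2$-translates of two charts:

- The chart $y=b_0$ in case d), or $y=b_0^2$ in case e), is an affine space with coordinates $y$, $b_1/b_0$, $a_0/y$, $a_1/y$. Indeed the relations give in turn $b_2/b_0$, $a_2/y$, and the other $b_j/b_0$.
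- In the chart $y=a_0$, put $s_i=a_i/y$. Put $(w_1,w_2)=(b_1,b_0)/y$ in case d), and $(w_1,w_2)=(b_0b_1,b_0^2)/y$ in case e). The equation is
$$w_1^2-s_1w_1w_2+s_2w_2^2=\begin{cases}y^{d-2}&\text{in case d),}\\ y^{d/2-1}w_2&\text{in case e).}\end{cases}$$

(2.3) In all these cases the projective tangent cone $\{y=0\}$ is reduced, with hypersurface singularities. It has normal crossings in (2.1), and is irreducible with pinch points in (2.2). The blow up is smooth exactly when $(d,\epsilon)=(3,0)$, that is, for $\mathbf C^{2n}/\mu_3$ and $\mathcal Y(5)$. Together with [B], 2.5, this proves the existence parts of both theorems.

## 3. Models with two weights

This section does not use the metric. It applies to any grading of $R$ for which $\varphi$ has weight $2$, and to any equivariant model.

**Proposition 3.1.–** *Let $X$ be a non-degenerate model with $\delta=2$, and let $d\ge3$. Assume that:*

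(i) *the fixed locus is $F\sqcup F'$, and $F$ is smooth of dimension $2n-2$;*

(ii) *along $F'$ the variety $X$ is smooth, with local coordinates $y$, $z_1,\dots,z_n$, $s_1,\dots,s_{n-1}$ of weights $d$, $2-d$, $0$ respectively;*

(iii) *$\mathcal A/y\mathcal A=\operatorname{Sym}N^*/(q)$, where $N^*$ is a rank $2$ bundle on $F$ placed in weight $d-2$, and $q:M\to S^2N^*$ is a nonzero map from a line bundle.*

*Then $V$ is one of the singularities* b)–e), *and $X$ is the blow up of $o$.*

The blow ups of §2 satisfy these hypotheses, by their charts and Lemma 1.6. We will recover the invariants $(d,\epsilon)$ from $X$, and show that they determine it.

The complement of $U$ is given near $F'$ by $z=0$, so it has codimension $n\ge2$. Hence $\mathfrak a_k=H^0(U,L^k)$ for $k\ge0$. It is therefore enough to determine $\mathcal A$ together with its ideal $y\mathcal A$.

(3.2) Every point of $E\smallsetminus F$ flows to $F'$ as $t\to\infty$. By (ii) and [BB], $E\smallsetminus F$ is a vector bundle $W$ of rank $n$ over $F'$. The orbit space $P=(E\smallsetminus(F\cup F'))/\mathbf C^*$ thus has two descriptions:
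$$\pi':P=\mathbf P(W)\to F',\qquad\qquad \pi:P=\{q=0\}\subset\mathbf P(N)\to F.$$
Here $\mathbf P$ denotes the space of lines. In particular $P$ is smooth.

We write line bundles additively, and denote $\pi^*(L_{|F})$ by $L$. Put $H=\mathcal O_{\mathbf P(N)}(1)$ and $A=H+L$. On $P$, the sections of $H$ are the functions of weight $d-2$ on $E$. The sections of $\pi^*(L_{|F})$ and of $\pi'^*(L_{|F'})$ are the sections of $\mathcal O_E(-E)$ of weights $2$ and $d$ respectively. Therefore
$$H_{|P}=\mathcal O_{\mathbf P(W)}(-1),\qquad A_{|P}=\pi'^*(L_{|F'}),$$
and $L$ has degree $1$ on the fibres of $\pi'$.

On $U$ the residue of $\varphi^n/y^n$ has weight $0$. Contracting it with $\xi$ gives $K_P=-nL$.

We will use the following theorem of Wiśniewski [Wi]: *a Fano manifold of dimension $2n-2$, index at least $n$ and Picard number at least $2$ is isomorphic to $\mathbf P^{n-1}\times\mathbf P^{n-1}$.* It applies to each component of $P$ on which $\pi$ is finite.

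(3.3) Write the residue of $\theta/y$ along $E\smallsetminus F$ as $h/y$. Then $h$ is a section of $\mathcal O_E(-E)$ of weight $2$, that is, $h\in H^0(P,L)$.

Near $p\in F'$, let $\eta$ be the residue of $\varphi/y$. It is a $1$-form of weight $2-d$, and $\eta(p)\neq0$ by non-degeneracy. So $\eta(p)$ is a nonzero combination of the $dz_a$, and $h/y=-\eta(\xi)$ is a nonzero linear form on $W_p$. Hence *the divisor $D$ of $h$ is a $\mathbf P^{n-2}$-bundle over $F'$.*

By (iii), $\mathcal A$ is locally generated by $y$ and two elements $w_1,w_2$ of weight $d-2$. Since $y$ is not a zero divisor, there is a single relation
$$q(w)+y^{d/2-1}\ell(w)=g\,y^{d-2},\tag{3}$$
where $\ell$ is linear, and zero if $d$ is odd.

Let $F^\circ\subset F$ be the open set where $q$ is non-degenerate. It is nonempty because $E$ is reduced. Over $F^\circ$ there is a unique lifting of $N^*$ to $\mathcal A$ for which $\ell=0$. From now on $g$ denotes the coefficient for this canonical lifting. It is a section of $(d-2)L-M$ over $F^\circ$, nonzero because $U$ is irreducible.

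**Lemma 3.4.–** *Let $p\in F^\circ$. Then $h$ takes opposite values at the two points of $\pi^{-1}(p)$. These values are zero if $g(p)=0$.*

*Proof*: The fibre $\rho^{-1}(p)$ has equation $w_1w_2=g\,y^{d-2}$. Pull back $\theta/y$ by the curve
$$c(t)=(y,w_1,w_2)=(1,\;t^{2-d},\;g\,t^{d-2}),\qquad t\in\mathbf C^*.$$
The form $\theta/y$ is invariant and annihilates $\xi$. So we may replace $c(t)$ by $t\cdot c(t)=(t^2,1,g\,t^{2d-4})$.

The pull back therefore has at most a simple pole at $t=0$, with residue twice the value of $h/y$ at the first point. If $g(p)\ne0$, the same holds at $t=\infty$ with the second point. If $g(p)=0$, then $c(\infty)\in V^*$ and there is no pole at $\infty$. The lemma follows from the residue theorem and the symmetry between the two points. ∎

The components of $P$ are disjoint divisors in $\mathbf P(N)$. A vertical component would meet a horizontal one, so all are horizontal. Thus $P$ has either two components of degree $1$ over $F$, or one component of degree $2$.

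(3.5) *The reducible case.* Let $P=P_1\sqcup P_2$. Neither component contains a fibre of $\mathbf P(N)$, because such a fibre would meet the other. So both are sections. Thus $F^\circ=F$, $N^*=H_1\oplus H_2$ with $H_i=H_{|P_i}$, and $M=H_1+H_2$.

By (3.2), $F=\mathbf P^{n-1}\times\mathbf P^{n-1}$ and $L=\mathcal O(1,1)$. By (3.3), $h$ is a non-degenerate bilinear form. By Lemma 3.4 we may write $g=h^\epsilon$ for some $\epsilon\ge0$. The equation (3) becomes $w_1w_2=h^\epsilon y^{d-2}$, with $h$ read in a local trivialization. Since $V^*$ is smooth, $\epsilon\le1$.

Each $A_i=H_i+L$ is the pull back of an ample line bundle by one of the two projections, and $A_1+A_2=(d-\epsilon)L$. Up to order, $A_1=\mathcal O(d-\epsilon,0)$ and $A_2=\mathcal O(0,d-\epsilon)$. So $(n,d,\epsilon)$ determines $\mathcal A$, and $X$ is the model of (2.1).

(3.6) *The irreducible case.* Let $B=F\smallsetminus F^\circ$ be the discriminant locus. It is nonempty: otherwise $P=\mathbf P^{n-1}\times\mathbf P^{n-1}$ would have a free involution.

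The section $h$ descends to the Stein factorization of $\pi$. There it is anti-invariant, by Lemma 3.4, so it vanishes over $B$. Since $D$ is irreducible, we get $\pi^{-1}(B)=D$. So $B$ is irreducible, and $g$ has no zero on $F^\circ$.

At the generic point of $B$ the form $q$ has rank $1$. After completing the square in $w_1$ and setting $y=1$, the equation (3) reads
$$w_1^2+\Delta w_2^2+\ell w_2=g_0,\qquad g=g_0+\ell^2/4\Delta.\tag{4}$$
Here $\Delta$ is a reduced equation of $B$, because $P$ is smooth.

If $\ell$ is a unit, then $g$ has a simple pole along $B$. If not, we can arrange $\ell=0$. In that case $g$ is a unit, for otherwise $V^*$ would be singular along $w_1=\Delta=w_2^2-g/\Delta=0$. Thus
$$\operatorname{div}g=-\epsilon B,\qquad\epsilon\in\{0,1\},$$
and $d$ is even if $\epsilon=1$. These are exactly the pairs $(d,\epsilon)$ realized in (2.2).

Put $\kappa=d+2\epsilon\ge3$. We have $\pi^*B=2D$, and the class of the discriminant is $2(\det N^*-M)$. In rational cohomology this gives
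$$B=2L,\qquad M=(\kappa-2)L,\qquad\det N^*=(\kappa-1)L,\qquad[P]=2A-\kappa L.$$

**Lemma 3.7.–** *The morphism $\pi$ is finite.*

*Proof*: On $\mathbf P(N)$ the Chern roots of $N^*\otimes L$ are $A$ and $A'=(\kappa+1)L-A$. Pushing $A^{j+1}$ down to $F$ and pulling back gives
$$\Sigma_j=\sum_{i=0}^jA^iA'^{\,j-i}\equiv(\kappa+1)^jL^j-(j-1)(\kappa+1)^{j-1}L^{j-1}A\pmod{A^2}.$$
Since $A_{|P}$ comes from $F'$, which has dimension $n-1$, we have $A^n\cdot[P]=0$. Therefore $2\Sigma_n-\kappa L\,\Sigma_{n-1}=0$.

Restrict this relation to $P$ and push it down to $F'$. We have $\pi'_*L^{n-1}=1$, and $c=\pi'_*L^n$ is an integral class. We obtain
$$(\kappa+1)(\kappa+2)\,c=\big(n(\kappa+2)-2\big)A\qquad\text{in }H^2(F',\mathbf Q).\tag{5}$$
If $P$ contained a fibre $\Gamma$ of $\mathbf P(N)\to F$, we would have $A\cdot\Gamma=1$. Then (5) would force $\kappa+2$ to divide $2$, which is absurd. ∎

(3.8) It follows that $P=\mathbf P^{n-1}\times\mathbf P^{n-1}$. The covering involution fixes the divisor $D$ pointwise. Since $D$ surjects onto both factors, the involution cannot preserve the two projections, so it exchanges them. Its fixed locus then has dimension $n-1$. This gives $2n-3\le n-1$, that is, $n=2$.

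Thus $F=\mathbf P^2$ and $B$ is a conic. By (5), $A_{|P}=\mathcal O(\kappa+2,0)$. This determines $N^*=\pi_*(H_{|P})$ and $q$. It also determines $g$ up to a constant, which we remove by scaling $w$. So $(d,\epsilon)$ determines $\mathcal A$ over $F^\circ$.

At the generic point of $B$, let $\tilde w_1,\tilde w_2$ be the canonical liftings. By (4), $\mathcal A$ is generated there by $y$, $\tilde w_1$ and $\tilde w_2-\ell\,y^{d/2-1}/2\Delta$. This subalgebra depends only on $\ell$ modulo $\Delta$. Since $\ell^2\equiv4\Delta g$, that residue is determined up to sign, and the two signs are exchanged by $\tilde w\mapsto-\tilde w$.

Finally, $q$ vanishes nowhere, so the sheaves $\mathcal A_k$ are locally free and are determined in codimension $1$. Hence $X$ is the model of (2.2) with the same $(d,\epsilon)$. This proves Proposition 3.1. ∎

## 4. Tangent cones with hypersurface singularities

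(4.1) We prove Theorem 1. Let $X$ be the blow up of $o$. It is a model, and is non-degenerate by Lemma 1.6.

The Poisson bracket makes $\mathfrak m/\mathfrak m^2$ a Lie algebra, and the reduced tangent cone $C$ is stable under the coadjoint action. The space $\mathfrak l$ of linear functions on $C$ is therefore a graded Lie algebra:
$$\mathfrak l=\mathfrak l_2\oplus\dots\oplus\mathfrak l_d,\qquad\mathfrak l_2=\mathfrak g,\qquad\mathfrak l_d\ne0,\qquad[\mathfrak l_i,\mathfrak l_j]\subset\mathfrak l_{i+j-2}.$$
Since $E$ is reduced, $E=\mathbf P(C)\subset\mathbf P(\mathfrak l^*)$. At a smooth point $[\lambda]$ of $E$, the Kirillov form of $\lambda$ has rank $2n$ by (2). Hence $T_\lambda C=\mathfrak l\cdot\lambda$.

Put $F'=E\cap\mathbf P(\mathfrak l_d^*)$.

**Lemma 4.2.–** *$X$ and $E$ are smooth along $F'$.*

*Proof*: Let $p\in F'$. Lift a basis of $\mathfrak l$ to homogeneous elements $y,f_1,\dots,f_r$, such that $y$ has degree $d$ and the $z_a=f_a/y$ vanish at $p$. Then $(y,z)$ embeds the germ $(X,p)$, and the weights of the $z_a$ lie in $[2-d,0]$.

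A homogeneous power series in $(y,z)$ of positive weight is divisible by $y$. Since $y$ is not a zero divisor on $X$, the ideal of $X$ is generated by series of weight $\le0$. Such a series contains no monomial $y^j$ or $y^jz_a$ with $j\geq1$.

So the $y$-axis lies in $X$, and the Jacobian matrix is constant along it. As $X$ is smooth where $y\neq0$, it is smooth at $p$, and $y$ is a coordinate there. ∎

If $d=2$, then $E=F'$ is smooth, and Beauville's theorem gives case a). Assume from now on that $d\ge3$. Each point of $E$ with a nonzero component in $\mathfrak l_d^*$ flows to $F'$, so it is a smooth point of $E$.

(4.3) Let $Z=C\cap\mathfrak l_d^*\smallsetminus\{0\}$ be the cone over $F'$. It is smooth. For $z\in Z$ we have $\mathfrak l_i\cdot z\subset\mathfrak l^*_{d+2-i}$, so $T_zZ=\mathfrak g\cdot z$. In particular $\mathfrak g\ne0$, so that $\delta=2$ and $F=E\cap\mathbf P(\mathfrak g^*)$.

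Each component of $Z$ is a $G$-orbit, and a cone over a projective variety. It is therefore the orbit of a highest weight vector, of nonzero weight. Moreover $Z$ spans $\mathfrak l_d^*$, because $Z\cup\{0\}$ is the projection of $C$. By Lemma 1.2 d), $\mathfrak l_d$ is self-dual. So $Z$ contains two eigenvectors $z_+,z_-$ of a maximal torus $T\subset G$, with opposite nonzero weights $\chi,-\chi$.

Let $Y$ be the scheme $E\cap\mathbf P(\mathfrak g^*\oplus\mathfrak l_d^*)$. It is open and closed in the fixed scheme of $\mu_{d-2}$, so $Y\smallsetminus F$ is smooth. For $z\in Z$, the tangent space at $z$ to the cone over $Y$ is
$$\mathfrak g\cdot z\oplus\mathfrak l_d\cdot z=\mathfrak g\cdot z\oplus\mathfrak g_z^\perp.$$
Hence $\dim_{[z]}Y=2\dim_{[z]}F'+1$. This cone also contains $\exp(\mathfrak l_d)z=z+\mathfrak g_z^\perp$.

View $\chi$ as an element of $\mathfrak g^*$ vanishing on the root spaces. It belongs to $\mathfrak g_{z_\pm}^\perp$. So $p=[\chi]$ is a point of $F$, and $Y$ contains the two lines joining $p$ to $[z_+]$ and $[z_-]$. If $m=\dim G\cdot[z_+]$, then $\dim G\cdot p=2m$.

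(4.4) Near any point of $F$, we can embed $E$ equivariantly as a hypersurface $\Phi=0$ in $\mathbf C^{2n}$, with coordinates of weights in $[0,d-2]$. The generator $\operatorname{res}(\varphi^n/y^n)$ of $K_E$ has weight $0$. By adjunction,
$$\text{weight of }\Phi=\text{sum of the weights of the coordinates.}\tag{6}$$
If this number is positive, $F$ is locally the subspace where the coordinates of positive weight vanish.

Apply this at $p$. The number $r$ of coordinates of weight $d-2$ is at least $2$, because of the two lines. Near $p$, $Y$ is defined in $F\times\mathbf C^r$ by the restriction $\Phi'$ of $\Phi$. Considering the component through $[z_+]$, we get
$$2m+1\ \ge\ \dim F+r-1\ \ge\ 2m+r-1.$$
Hence $r=2$, $\Phi'\ne0$, and the orbit $G\cdot p$ is open in $F$.

The $G$-equivariant map $Y\smallsetminus F\to F$ is smooth over this orbit. So the binary form $\Phi'(p,\cdot)$ has simple roots. These roots are $T$-stable lines in the plane spanned by $z_+$ and $z_-$, so there are exactly two. Thus $\Phi$ has weight $2(d-2)$. By (6) no other coordinate has positive weight, and $\dim F=2n-2$.

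(4.5) By semicontinuity, $r\ge2$ at every point of $F$. By (4.4), $F$ is then smooth, exactly two coordinates have positive weight, and $\Phi$ is quadratic in them. This is condition (iii) of Proposition 3.1. It also shows that $E\cap U\subset Y$.

Every component of $Y\smallsetminus F$ meets $U$, by (4.3). So it has dimension $2n-1$, and is open in $E$. Thus $Y$ is open and closed in the connected variety $E$, and $Y=E$. The fixed locus is therefore $F\sqcup F'$, with $F'$ of pure dimension $n-1$. Conditions (i) and (ii) follow, using Lemma 4.2. Proposition 3.1 now gives Theorem 1. ∎

## 5. Singularities resolved by one blow up

We prove Theorem 2. Now $X$ is a smooth model. By the *weights at* a fixed point we mean those of a system of homogeneous local coordinates.

**Lemma 5.1.–** *We have $\delta\ge2$.*

*Proof*: Suppose $\delta=1$. For $k\gg0$ we have $\mathfrak a_k\cap R_k=H^0(F,L^k)$, and these functions define the map $\rho$. They pull back to forms of degree $k$ under an equivariant morphism $\mathbf C^2\to V$. By Lemma 1.2 c), either $F$ is a point, or two general points of $F$ are joined by a rational curve of $L$-degree $1$.

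In the second case these curves cannot split, so $F$ has Picard number $1$. A general one is very free, so it has anticanonical degree at least $\dim F+1$ ([K], II.3 and IV.3.13). By [K-O], $F$ is a projective space and $L_{|F}=\mathcal O(1)$.

In both cases $L_{|F}$ has a nonzero section. This is a function of weight $1$ on $U$, a power of which lies in $R$. Since $R$ is normal, it lies in $R_1$, contradicting Lemma 1.2 a). ∎

(5.2) Let $-w<0$ be a weight at a fixed point $p$. The corresponding coordinate axis gives an orbit in $E$ with stabilizer $\mu_w$ and $p_\infty=p$. By (1),
$$w\le\delta(p)-\delta.\tag{7}$$
If equality holds, the other end of the orbit lies in $F$. In that case *$w$ divides a positive weight at $F$.*

**Lemma 5.3.–** *The model $X$ is non-degenerate, and $\delta=2$. If $d$ is the maximum of the $\delta(p)$, then $d-2$ is zero or divides a positive weight at $F$.*

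*Proof*: Let $E_i$ be a component of $E$, and let $p$ be the limit at $\infty$ of a general point of $E_i$. Near $p$, the coordinates of positive weight vanish on $E_i$ [BB]. Hence so does every function of positive weight. Let $z_a$ be the remaining coordinates, of weights $-w_a\le0$. The forms $dy/y$ and $dz_a$ span $\Omega^1_X(\log E)$ at a general point of $E_i$.

Let $j$ be the least integer such that $y^j\Pi$ is a logarithmic bivector along $E_{\rm reg}$. By Lemma 1.6, $j\ge1$. The functions
$$y^{j-1}\{y,z_a\},\qquad y^j\{z_a,z_b\}$$
are holomorphic near $p$. Their weights are $j\delta(p)-2-w_a$ and $j\delta(p)-2-w_a-w_b$.

For a suitable $E_i$, one of these functions is not identically zero on $E_i$. By (7) and Lemma 5.1 we get $j\delta(p)-2\le2(\delta(p)-2)$. So $j=1$, and $X$ is non-degenerate.

It follows that for *every* $E_i$, some $\{y,z_a\}$ is not identically zero on $E_i$. Hence
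$$\delta(p)-2\le w_a\le\delta(p)-\delta.$$
So $\delta=2$ and equality holds. The maximum $d$ is attained at one of these points $p$, and (5.2) gives the last assertion. ∎

(5.4) Since $\varphi^n/y^{n-1}$ generates $K_X$, at each fixed point $p$ we have
$$\text{sum of the weights at }p=2n-(n-1)\,\delta(p).\tag{8}$$
In particular the positive weights at $F$ are either $(1,1)$ or $(2)$.

Suppose $d=2$. Then $E=F$ is smooth, and $X=U$ is the total space of $L^{-1}_{|E}$. As in [B], 3.5, the residue of $\varphi/y$ is a contact form on $E$, with values in the ample line bundle $L$. By [OAI] or [HLW], *every Fano contact manifold of dimension at least $3$ is the projectivized minimal nilpotent orbit of a simple Lie algebra.* Therefore $V=\overline{\mathcal O}_{\min}$, and $X$ is the blow up of $o$.

(5.5) Suppose $d>2$. If the weights at $F$ are $(1,1)$, Lemma 5.3 gives $d=3$. If they are $(2)$, then $-1\in\mathbf C^*$ acts trivially, all weights are even, and $d=4$. In both cases each fixed point $p\notin F$ has $\delta(p)=d$. By (7) its negative weights all equal $2-d$.

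Since $d$ is maximal, the locus where the coordinates of weight $\le0$ vanish meets $E$ only at $p$. So there is a single coordinate $u$ of positive weight, and $y$ is a power of $u$ times a unit. As $E$ is reduced, we may take $y=u$. By (8) there are exactly $n$ negative weights. This is condition (ii) of Proposition 3.1, with $F'$ the set of fixed points outside $F$.

If $d=3$, then $U$ is a rank $2$ vector bundle over $F$, and $y$ is a quadratic form on its fibres. So Proposition 3.1 applies. By (2.3), $V$ is $\mathbf C^{2n}/\mu_3$ or $\mathcal Y(5)$.

(5.6) It remains to exclude $d=4$. In that case $U$ is a line bundle over $F$, of weight $2$. The set $Z=V^*\smallsetminus U$ is given near $F'$ by $z=0$, $y\ne0$. It is exactly the fixed locus of $\sqrt{-1}\in\mathbf C^*$ in $V^*$. So $Z$ is stable under $\sigma$, and $\varphi$ restricts to zero on it.

Let $f\in\mathfrak a_k\cap R_{2k}$. Near $F'$, the function $f/y^k$ has weight $-2k$, so it lies in $(z)^k$. Thus $f$ vanishes to order at least $k$ along $Z$.

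Take $x\in Z$. The map $\gamma_x$ of Lemma 1.2 b) sends both coordinate axes of $\mathbf C^2$ into $Z\cup\{o\}$. So the form $f\circ\gamma_x$, of degree $2k$, is a constant multiple of $(ab)^k$. For $k\gg0$ these functions $f$ define $\rho$ on $U$, and their common zero set in $V^*$ is $Z$.

Hence the image of $\gamma_x$ lies either in $Z\cup\{o\}$ or in the closure of a fibre of $\rho$, which is a curve. Both contradict $\gamma_x^*\varphi\ne0$. This proves Theorem 2. ∎

## 6. The non-reduced case

One would like to classify all isolated symplectic singularities whose blow up is smooth. Theorem 2 does this when all components of the exceptional divisor have the same multiplicity. We have not settled the case of unequal multiplicities, where the estimates of Lemma 5.3 do not apply, and we know no example of it. Likewise Theorem 1 says nothing about non-reduced projective tangent cones. These do occur, even with trivial local fundamental group [Be].
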